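# Extensive Memory of Past Tasks in Tunable Physical Networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations have shown that a threshold $\lambda$ on local updates helps a resistor network retain two or three sequentially trained tasks. We prove that this rule retains a number of tasks proportional to the number of nodes $N$. In two-dimensional networks, ohmic or nonlinear, $M$ randomly placed short-range edge-coupling tasks, each trained once, end with a mean error of at most $C(\lambda^2+\lambda^{-2p}M/N)$, where $C$ and $p$ are independent of $N$ and $M$. No training method can avoid a term linear in $M/N$. The bound tolerates arbitrary signal errors below $\lambda/2$, whereas a static bias of any size limits an unthresholded ohmic network to a bounded number of tasks. The proof rests on a sum rule that gives global convergence of coupled learning for a single output in the presence of hidden nodes. An added local step that opens selected edges makes forgetting exactly zero at a fixed density of tasks.

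---

A network of adjustable resistors can learn without a processor. Each edge compares its voltage drops under two boundary conditions and changes its conductance accordingly [1–3]. When tasks arrive one after another, however, the updates for a new task disturb the solutions of old ones, as they do in artificial neural networks [4].

Chatterjee, Guzman, and Liu proposed a local remedy: an edge ignores any training signal smaller than a threshold $\lambda$ [5]. In their simulations of ohmic networks with two or three tasks, this lowered the joint error by up to two orders of magnitude, at the price of a single-task error of order $\lambda^2$. They suggested that the mechanism is scalable and could counteract hardware bias, and they left nonlinear networks open. Later simulations found that anchoring conductances to earlier values also trades new learning against old memory [6]. Neither study determines how many tasks a large network can hold.

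Existing guarantees concern a single training problem. Contrastive learning converges globally when there are no hidden nodes [7,8]. With hidden nodes, a target-clamped rule approaches a stationary point along a subsequence [8], and coupled learning converges when started near a nondegenerate solution [9]. The closest result is that an ohmic circuit with one input and one output either learns or sends some conductance to zero [10]. The second alternative matters here, because networks trained for edge coupling do develop cracks of vanishing conductance [5,11].

Here we prove that thresholded coupled learning has *extensive* memory. Starting from an untrained network, and with no replay, it stores $M\propto N$ tasks at any prescribed joint error. The main step is to show that each task is learned with conductances, a training time, and a threshold that do not depend on $N$. We also show that on biased hardware the advantage over unthresholded learning grows without limit.

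*Networks and tasks—* We consider a connected network of $N$ nodes with degree at most $z$. For a function $f$ on the nodes, $f_e$ denotes its drop across the oriented edge $e$. An edge with voltage drop $V$ carries current $k_e\varphi(V)$, where $\varphi$ is odd and
$$\beta\le\varphi'\le1,\qquad |\varphi''|\le1/\beta$$
for some $\beta\in(0,1]$. Ohmic networks have $\beta=1$. Conductances lie in a range $[k_-,k_+]$ with $0<k_-\le1\le k_+$, and initially $k_e\le1$.

An edge-coupling task consists of a source edge $S$ and a target edge $T$, with four distinct end nodes (the terminals), and a coupling $\Delta\in[-1,1]$. In the free state $u$, the source nodes are held at $\pm1/2$ and all other nodes float. The response is $R=u_T$ and the residual is $r=\Delta-R$. The joint error of $M$ tasks is $\mathcal E=\sum_a r_a^2/(2M)$.

Coupled learning [2] compares $u$ with a clamped state in which the target drop is held at $R+\eta r$. As the nudge $\eta\to0$, its training signal is
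$$\sigma_e=\frac{2r}{\rho}G_e,\qquad G_e=\frac{\partial R}{\partial k_e},\tag{1}$$
where $\rho$ is the differential resistance across the target. Each edge measures $s_e=\sigma_e+\xi_e$. The error $\xi_e$ accounts for noise, bias, and the finite nudge, and may vary arbitrarily from step to step. The rule of Ref. [5] is
$$k_e\to\begin{cases}k_e+\gamma s_e,&|s_e|>\lambda,\\ k_e,&\text{otherwise,}\end{cases}\tag{2}$$
clipped to $[k_-,k_+]$. We assume a small learning rate, $\gamma\le\beta^3k_-^2/(32k_+)$. Except in Result 4, we also assume $|\xi_e|\le\lambda/2$.

We call a network *two-dimensional* if it lies on a periodic square of side $L$ and meets three conditions:

- Every edge has length at most 1.
- Every unit disc contains between 1 and $z$ nodes.
- Nodes within distance 3 are joined by a path of at most $z$ edges.

No lattice order is needed. The position of a task is that of its positive source node.

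Given $D\ge1$ and $0<\mu<1/2$, a task is *admissible* if its terminals lie within distance $D$ of its position, its response in the untrained network lies in $[\mu,1-\mu]$, and $\Delta\in[\mu,1]$. The positive sign of the response fixes the orientation of $T$. Some sign condition is unavoidable, since on a ring no choice of conductances reverses the response.

*Thresholding in many tasks and in one—* We begin with the main result. All proofs are in the Appendix.

**Result 1 (extensive memory).** *Fix $z,\beta,k_-,D,\mu$. There is a $K$ such that, for each $k_+\ge K$, there are constants $C,p,\lambda_0>0$ with the following property. Let $0<\lambda\le\lambda_0$ and $\ell=\lambda^{-p}$. On any two-dimensional network with $L\ge2\ell$, train any finite sequence of tasks, each for at least $C\gamma^{-1}\ln(1/\lambda)$ steps.*

*(a) Every task alters only edges within distance $\ell/2$ of its position.*

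*(b) Every admissible task farther than $\ell$ from all the others ends the sequence with $|r|\le C\lambda$ if $\Delta\le1-\mu$, and with $|r|\le C\lambda+\mu$ otherwise.*

*(c) Let $M$ admissible tasks with $\Delta\le1-\mu$ be drawn independently, each with probability at most $\nu/N$ of being positioned at any given node. Then*
$$\langle\mathcal E\rangle\le C\left(\lambda^2+\nu\lambda^{-2p}\frac MN\right).\tag{3}$$
*If couplings up to $\Delta=1$ are allowed, $\mu^2$ is added to the right side.*

Any prescribed error is therefore met by choosing $\lambda$ small and then $M\le cN$, with $c>0$ independent of $N$. Perfect coupling, the main case of Ref. [5], is included by first taking $\mu$ small. In part (b) the other tasks may be long-ranged, contradictory, or unsolvable, and may be trained for any length of time.

The linear dependence on the load $M/N$ is optimal. A network has only $n=O(N)$ admissible placements of source and target. Draw the placements uniformly, and draw independent couplings with variance $v$. Repeated placements then force
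$$\langle\mathcal E\rangle\ge\frac v8\min\left\{1,\frac{M-1}{n}\right\}\tag{4}$$
for every method of choosing the conductances, including simultaneous training.

To see why Result 1 holds, consider a single task. Write $G_e^\pm=\max(\pm G_e,0)$. Whenever $0<R<1$, Kirchhoff's laws imply the sum rule
$$\sum_e k_eG_e^+=\sum_e k_eG_e^-\ \ge\ \frac\beta2R(1-R).\tag{5}$$
Whichever way the response must move, a definite part of the sensitivity sits on edges that need to *increase* their conductance. Cracks at the floor $k_-$ therefore cannot stall training.

**Result 2 (global convergence).** *On any network, let the initial response and $\Delta$ lie in $(0,1)$. There are constants $K$ and $C$, independent of $\lambda\ge0$ and $\gamma$, such that for $k_+\ge K$ the residual after $t$ steps obeys*
$$\min\left\{|r(0)|,\frac{5\lambda}{32}\right\}\le|r(t)|\le\max\left\{C\lambda,\ e^{-\gamma t/C}\right\}.\tag{6}$$

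This proves the law $\mathcal E\sim\lambda^2$ observed in Ref. [5]. At $\lambda=0$ it gives exponential convergence of ordinary coupled learning, with no need to start near a solution.

The constants in Result 2 depend on the network. In a large network the sensitivity might spread over so many edges that none passes the threshold. We rule this out in two dimensions. If training has moved the vector of conductances a Euclidean distance $X$, a fixed part of the sensitivity in Eq. (5) remains within a radius of order $1+X$. It follows that $\ln(1+X)$ grows at most in proportion to the change in $R$, so $X$ stays bounded at every $N$.

The threshold also limits the harm done by tasks that overlap. This requires no assumption on geometry or spatial decay.

**Result 3 (bounded damage).** *On any ohmic network, consider any number of stored tasks with distinct source edges and distinct target edges. Training one more task with $\lambda>0$, anywhere and for any time, changes their responses by a total of*
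$$\sum_a|\delta R_a|\le\frac{64}{\lambda}\left(\frac{zk_+}{k_-}\right)^2.\tag{7}$$

A new task can thus spoil only a bounded number of old ones, however many are stored.

Laboratory networks have static biases, which push unconstrained conductances to their limits [12]. Without a threshold, this drift destroys extensive memory.

**Result 4 (bounded memory without a threshold).** *On any ohmic network let $\lambda=0$, and let each $\xi_e$ keep a fixed sign with $|\xi_e|\ge b>0$. Take $M$ tasks with distinct source edges and distinct target edges. Let their couplings have variance $v$ and be independent of the placements and bias signs. At any time after the first $\lceil2k_+/(\gamma b)\rceil$ steps,*
$$\langle\mathcal E\rangle\ge\frac v2-\frac CM,\tag{8}$$
*where $C$ depends only on $z,k_\pm,\gamma,b$.*

The value $v/2$ is the error of a network that answers every task with the mean coupling. On the same weakly biased device, a threshold of twice the largest bias therefore raises the capacity from $O(1)$ to $\Theta(N)$.

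*Tradeoffs between accuracy, load, and cost—* By Result 1, each task needs only $O(\ell^2\gamma^{-1}\ln(1/\lambda))$ edge updates, whatever $N$ and $M$ are. The tradeoff found in Ref. [5] is still visible in Eq. (3): lowering $\lambda$ reduces the first term and raises the second. It can be removed if nodes can relay a pulse and edges can be opened permanently.

When $R>0$, some path of strictly decreasing voltage runs from one source node through $T$ to the other. A shortest such path can be found locally. Each target node launches a pulse, one relayed only uphill and the other only downhill, and each node remembers where the pulse first came from, as in Lee's routing algorithm [13]. The two halves cannot meet, because they occupy disjoint voltage ranges.

We open every edge that touches this path, except $S$ and the edges of the path itself. We then train the resulting ring by Eq. (2). A task is *accepted* for this protocol if no terminal lies on an earlier ring and $R>0$ when it is presented. The idea of reserving parameters for each task is familiar from artificial networks [14]. Here the free state selects them.

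**Result 5 (no forgetting).** *On any network, the response of an accepted task never changes after its own training. On a two-dimensional network with unit initial conductances, there is a spacing $\ell_0=C(D/\mu)^q$, with $C$ and $q$ depending only on $z$ and $\beta$, such that the following holds for $L\ge2\ell_0$. In any sequence of admissible tasks pairwise farther apart than $\ell_0$, all are accepted. For every $\epsilon>0$, all end with $|r|\le\epsilon$ if $k_+$, $1/\lambda$, and the training time are large enough, independently of $N$ and $M$.*

The spacing does not depend on $\epsilon$. The joint error can therefore be sent to zero at a fixed density of tasks.

*Discussion—* Thresholded coupled learning stores an extensive number of sequential tasks, which is the best possible scaling with network size. The guarantee covers disorder, nonlinear edges, discrete updates, and imperfect signals. It also covers large changes of conductance, since the analysis never linearizes about the untrained state.

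The results have limits. The constants in Result 1 are extremely large when $k_-$ is small, and the learning rate is conservative. We therefore establish scaling laws and do not predict the best threshold for the networks simulated in Ref. [5]. Result 1 concerns loads that are extensive but dilute, and we do not claim that an error-free device needs a threshold at such loads. Nonlinear tasks are specified at one input amplitude. Finally, Eq. (5) applies to one output at a time. A version for several outputs would be the first step toward extending these results to regression tasks.

## Appendix

Norms $\|\cdot\|$ and $\|\cdot\|_1$ are the Euclidean and $\ell^1$ norms over edges. The constant $C$ may change from line to line.

### A1. Training Signal and Sum Rule

Let $c_e=k_e\varphi'(u_e)$. In the ohmic network with conductances $c_e$, short the two source nodes together and drive a unit current from one target node to the other. Call the resulting potential $w$. Then $w_S=0$ and $\rho=w_T$. Kirchhoff's current law says that, for every $f$ with $f_S=0$,
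$$\sum_ek_e\varphi(u_e)f_e=0,\qquad\sum_ec_ew_ef_e=f_T.\tag{A1}$$

The maximum principle gives $|u_e|\le1$ and $|w_e|\le\rho$, so $|r|\le2$. Taking $f=w$ gives $\sum_ec_ew_e^2=\rho$, and one term of this sum is $c_T\rho^2$. The unit current leaves a target node through at most $z$ edges. Hence
$$\sum_ew_e^2\le\frac{\rho}{\beta k_-},\qquad\frac1{zk_+}\le\rho\le\frac1{\beta k_-}.\tag{A2}$$

Differentiate the first identity in Eq. (A1) with respect to $k_e$, set $f=w$, and apply the second identity. This gives the standard adjoint formula $G_e=-\varphi(u_e)w_e$ [9,15].

The coupled learning signal is $(2/\eta)[\Phi(u_e)-\Phi(u^C_e)]$, where $\Phi'=\varphi$. The clamped state is $u^C=u+\eta rw/\rho+o(\eta)$, which yields Eq. (1) and
$$|\sigma_e|\le2|r||u_e|\le4.\tag{A3}$$
For ohmic edges the expansion of $u^C$ is exact, and a finite nudge contributes at most $4\eta$ to $|\xi_e|$.

*Proof of Eq. (5).* The first identity in Eq. (A1) with $f=w$ gives $\sum_ek_eG_e=0$. This is the scale invariance used in Ref. [10].

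Next let $\hat u$ be $u$ clipped to the interval between the two target voltages, and put $f=\hat u-Ru$. Then $f_S=0$ and $f_T=R(1-R)$. As a function of $u$, $f$ has slope $1-R$ or $-R$, so $|f_e|\le|u_e|\le|\varphi(u_e)|/\beta$. The second identity gives
$$R(1-R)=\sum_ec_ew_ef_e\le\frac1\beta\sum_ek_e|G_e|.$$
The positive and negative parts of $\sum_ek_eG_e$ are equal, and Eq. (5) follows. ∎

### A2. Every Update Moves the Response Toward Its Goal

Primes on $k,u,R,r,X$ denote values after one step, and $\delta=k'-k$.

**Lemma 1.** *If $r=0$, nothing changes. Otherwise $r$ keeps its sign, $|r'|\ge5|r|/8$, and*
$$|r|-|r'|\ge\max\left\{\frac{\rho\|\delta\|^2}{8\gamma|r|},\ \frac{\rho\lambda}{16}\|\delta\|_1\right\}.\tag{A4}$$

*Proof.* An altered edge has $|s_e|>\lambda\ge2|\xi_e|$. Therefore $\delta_e$ has the sign of $\sigma_e$, and
$$|\sigma_e|>\lambda/2,\qquad|\delta_e|\le2\gamma|\sigma_e|.\tag{A5}$$
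Clipping preserves these facts. In particular, no edge is altered if $r=0$.

Put $d=u'-u$, so that $d_S=0$. Subtracting the first identity in Eq. (A1) for $k$ from that for $k'$ gives, for $f_S=0$,
$$\sum_e\left[k'_e\varphi(u'_e)-k_e\varphi(u_e)\right]f_e=0.$$
With $f=d$, this yields $\beta k_-\|d\|^2\le-\sum_e\delta_e\varphi(u_e)d_e\le\|\delta\|\|d\|$. With $f=w$, and using $\sum_ec_ew_ed_e=R'-R$, it yields
$$R'-R-G\cdot\delta=-\sum_e\delta_e[\varphi(u'_e)-\varphi(u_e)]w_e-\sum_ek_e[\varphi(u'_e)-\varphi(u_e)-\varphi'(u_e)d_e]w_e.$$
The right side has magnitude at most
$$\rho\|\delta\|\|d\|+\frac{\rho k_+}{2\beta}\|d\|^2\le\rho\Gamma\|\delta\|^2,\qquad\Gamma=\frac{2k_+}{\beta^3k_-^2}\le\frac1{16\gamma}.$$

The first-order gain is
$$P=\operatorname{sgn}(r)\,G\cdot\delta=\frac\rho{2|r|}\sum_e|\sigma_e||\delta_e|.$$
By Eq. (A5), $P\ge\rho\|\delta\|^2/(4\gamma|r|)\ge2\rho\Gamma\|\delta\|^2$. The true gain $\operatorname{sgn}(r)(R'-R)$ therefore lies in $[P/2,3P/2]$. By Eqs. (A5) and (A2),
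$$P\le\frac{4\gamma|r|}\rho\sum_ew_e^2\le4\gamma\Gamma|r|\le\frac{|r|}4.$$
So there is no overshoot, and $|r'|\ge5|r|/8$. Finally, Eq. (A5) also gives $P\ge\rho\lambda\|\delta\|_1/8$. Both bounds in Eq. (A4) follow from $|r|-|r'|\ge P/2$. ∎

### A3. Training Converges Far from a Solution

Let $X=\|k-k^{\rm start}\|$ be the distance from the conductances at which the current task began.

**Lemma 2.** *Let $\Delta\in[0,1]$, and let the starting response lie in an interval $\mathcal I\subset(0,1)$. Given $m,h>0$, put $X_*=e^{12h/m}$ and $H_*=hX_*$. Suppose that every state with $R\in\mathcal I$ and $1+X\le X_*$ has an edge set $A$ for which*
$$\sum_{e\in A}k_eG_e^\pm\ge m\ \ \text{(both signs)},\qquad H:=\Big(\sum_{e\in A}k_e^2\Big)^{1/2}\le h(1+X).\tag{A6}$$
*If $k_+\ge H_*+1$, then as long as $R\in\mathcal I$,*
$$|r(t)|\le\max\{C_0\lambda,\ e^{-\gamma t/C_1}\},\qquad C_0=\frac{3H_*^2}{2\beta k_-^2m},\quad C_1=\frac{18H_*^2}{\beta k_-m^2}.$$

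*Proof.* Consider a step with $R\in\mathcal I$, $1+X\le X_*$, and $|r|>C_0\lambda$. For either sign of $r$, Eq. (A6) gives $\sum_Ak_e\sigma_e^+\ge2m|r|/\rho$.

Since $\sum_Ak_e\le H^2/k_-$, the edges with $\sigma_e\le3\lambda/2$ contribute at most $3\lambda H^2/(2k_-)\le m|r|/\rho$ to this sum. The remaining edges of $A$ contribute at least $m|r|/\rho$. Each of them passes the threshold with $s_e\ge2\sigma_e/3$. None is clipped, because $0<\gamma s_e\le8\gamma<1$ and $k_e\le H_*$. The Cauchy–Schwarz inequality then gives
$$\|\delta\|\ge\frac{2\gamma m|r|}{3\rho H}.$$
Inserting this into Eq. (A4), once and then twice, gives
$$|r|-|r'|\ \ge\ \frac{m\|\delta\|}{12H}\ \ge\ \frac{\gamma m^2|r|}{18\rho H^2}\ \ge\ \frac{\gamma|r|}{C_1}.\tag{A7}$$

The first inequality bounds the distance moved by the progress made, in the manner of a Łojasiewicz length estimate:
$$1+X'\le(1+X)\exp\left[\frac{12h}m\left(|r|-|r'|\right)\right].$$
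The total decrease of $|r|$ is at most $|r(0)|\le1$. By induction, $1+X\le X_*$ persists. Thus Eq. (A7) applies until $R$ leaves $\mathcal I$ or $|r|\le C_0\lambda$. By Lemma 1, $|r|$ never increases afterward. ∎

*Proof of Result 2.* Let $\mathcal I$ be the closed interval between the initial response and $\Delta$. By Lemma 1, $R$ stays in $\mathcal I$. Apply Lemma 2 with $A$ the set of all edges, $h=1+\|k^{\rm start}\|$, and $m=\frac\beta2\min_{\mathcal I}R(1-R)$. This gives the upper bound.

By Eqs. (A3) and (A5), an update requires $|r|>\lambda/4$. It leaves at least $5/8$ of the residual, which gives the lower bound. ∎

### A4. Fields Decay When Conductances Are Bounded on Average

We now work in two dimensions. Let $B(x)$ be the disc of radius $x$ about a task's position. For $x\ge1$ it contains $n(x)\le Cx^2$ edges.

For a potential $f$ on a network with conductances $c_e$, let $\operatorname{osc}f=\max f-\min f$. Let $\omega(x)$ be the oscillation of $f$ outside $B(x)$. Let $Q(x)$ be the sum of $c_ef_e^2$ over edges with both ends outside $B(x)$.

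The next lemma combines the classical Courant–Lebesgue and Caccioppoli estimates with Widman's hole-filling argument [16]. We prove it because we need it without a pointwise upper bound on conductance.

**Lemma 3.** *Let $10(z+1)\le x_0$ and $5x_0\le x_1\le L/2$. Let $f$ obey Kirchhoff's law for $c$ at all nodes outside $B(x_0)$. Suppose that $c_e\ge c_->0$ in $B(x_1)$ and that $\sum_{e\subset B(x)}c_e\le\Lambda x^2$ for $x_0\le x\le x_1$. Then*
$$\omega(x)^2+Q(x)\le C(x_0/x)^{2\alpha}(\operatorname{osc}f)^2\qquad(5x_0\le x\le x_1),$$
*where $C$ and $\alpha>0$ depend only on $z,\Lambda,c_-$.*

Conductances outside $B(x_1)$ are arbitrary. If some vanish, we restrict to the connected component of the center.

*Proof.* Fix $x$ with $x_0\le x\le x_1/5$. We first bound the oscillation by the power.

Take a circle of radius $y$ whose surrounding annulus of half-width $z+1$ lies between radii $x$ and $2x$. Mark points along the circle at spacing at most 1, and choose a node within distance 1 of each. Consecutive chosen nodes are within distance 3. Every node at a radius in $(y,y+1]$ is within distance 3 of a chosen node. Any two nodes at such radii are therefore joined by a path in the annulus, which has at most $Cx$ edges.

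The maximum principle and the Cauchy–Schwarz inequality give
$$\omega(2x)^2\le\omega(y)^2\le Cx\sum_{\rm annulus}f_e^2.$$
There are at least $x/C$ disjoint such annuli. Summing over them,
$$\omega(2x)^2\le\frac C{c_-}\left[Q(x)-Q(4x)\right].\tag{A8}$$

We next bound the power by the oscillation. For any node functions $\chi,g$ and any edge $e=(i,j)$,
$$(\chi g)_e^2=g_e\,(\chi^2g)_e+g(i)g(j)\chi_e^2.\tag{A9}$$
Let $\chi$ be 0 up to radius $3x$, 1 beyond $4x$, and linear in between. Let $g$ be $f$ minus its value at some node outside $B(2x)$. Multiply Eq. (A9) by $c_e$ and sum over edges.

The first term on the right sums to zero by Kirchhoff's law. Edges with $\chi_e\ne0$ lie between radii $2x$ and $5x$, and have $|\chi_e|\le1/x$. Hence
$$Q(4x)\le25\Lambda\,\omega(2x)^2.\tag{A10}$$

Together, Eqs. (A8) and (A10) give $Q(4x)\le\theta Q(x)$ with $\theta<1$ depending only on $z,\Lambda,c_-$. Iterate from $Q(4x_0)\le25\Lambda(\operatorname{osc}f)^2$ and set $4^{-2\alpha}=\theta$. Equation (A8) and the monotonicity of $\omega$ and $Q$ complete the proof. ∎

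The lemma applies to $w$, for which $\operatorname{osc}w=\rho$. It applies to $u$ with the secant conductances $k_e\varphi(u_e)/u_e$, read as $k_e\varphi'(0)$ if $u_e=0$. Both sets of conductances lie in $[\beta k_e,k_e]$. Below we put $D_0=D+10(z+1)$.

**Lemma 4.** *Consider a task with terminals in $B(D)$, and let $15D_0\le x_1\le L/2$. Suppose that two conductance patterns $k$ and $\tilde k$ agree on $B(x_1)$ and lie in $[k_-,k_+]$ there. Whatever they are outside,*
$$|\tilde R-R|\le C(D_0/x_1)^\alpha,$$
*where $C$ and $\alpha>0$ depend only on $z,\beta,k_\pm$.*

*Proof.* Put $x=x_1/5$. Let $g$ be $\tilde u-u$ minus its value at a node between radii $2x$ and $4x$. Let $\chi$ be 1 up to radius $3x$, 0 beyond $4x$, and linear in between. On $B(x_1)$, choose $\hat c_e\in[\beta k_e,k_e]$ so that $\hat c_eg_e=k_e[\varphi(\tilde u_e)-\varphi(u_e)]$.

Since $(\chi^2g)_S=0$, Eq. (A1) for the two patterns gives $\sum_e\hat c_eg_e(\chi^2g)_e=0$. Sum Eq. (A9) with weights $\hat c_e$ and keep only the target edge on the left:
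$$\beta k_-(\tilde R-R)^2\le Ck_+\left[\omega_u(2x)+\omega_{\tilde u}(2x)\right]^2.$$
Lemma 3 with $x_0=D_0$ bounds the right side. ∎

### A5. Thresholding Gives Extensive Memory

*Proof of Result 1.* We first obtain learning constants that depend on neither $N$ nor $k_+$.

Take $\mathcal I=[\mu/2,1-\mu/2]$ and $m=\beta\mu/16$. For $R\in\mathcal I$, each sum in Eq. (5) is at least $2m$. Suppose that the terminals lie in $B(D)$ and that $k_e^{\rm start}\le1$ on $B(\ell/2)$. Put $x_0=D_0+X$. For $x_0\le y\le\ell/2$,
$$\sum_{e\subset B(y)}k_e\le n(y)+X\sqrt{n(y)}\le\Lambda y^2,$$
where $\Lambda$ depends only on $z$. Lemma 3 therefore applies to $u$ and $w$ with a prefactor and an exponent $\alpha_0$ that depend only on $z,\beta,k_-$.

Let $A$ be the set of edges in $B(Jx_0+1)$, with $J\ge5$. Then
$$\sum_{e\notin A}k_e|G_e|\le\sqrt{Q_u(Jx_0)\,Q_w(Jx_0)/\beta}\le CJ^{-2\alpha_0}\rho.$$
Since $\rho\le1/(\beta k_-)$, we can fix $J$ so that this is at most $m$. Also,
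$$H\le\sqrt{n(Jx_0+1)}+X\le h(1+X),$$
with $h$ depending only on $z,\beta,k_-,D,\mu$. Thus Eq. (A6) holds whenever
$$\ell/2\ge J(D_0+X_*)+1.\tag{A11}$$
Set $K=H_*+1$ and fix $k_+\ge K$.

(a) For any task, $u$ obeys Kirchhoff's law away from the source nodes. Lemma 3, now with $\Lambda=Ck_+$, gives $|u_e|\le\lambda/8$ beyond a radius $C\lambda^{-1/\alpha}$, at every step. By Eq. (A3), such edges have $|s_e|\le\lambda$ and are never altered.

Choose $p=2/\alpha$, with $\alpha$ small enough to serve both here and in Lemma 4. Choose $\lambda_0\le\mu/2$ so that three conditions hold for all $\lambda\le\lambda_0$:

- The altered edges lie in $B(\ell/2)$.
- Equation (A11) holds.
- Lemma 4 applies with $x_1=\ell/2$, and its bound is at most $\lambda$.

The first condition proves (a).

(b) Take an admissible task farther than $\ell$ from all others. By (a), no other task ever alters an edge in its disc $B(\ell/2)$. When the task is presented, that disc is untrained. By Lemma 4 its response is within $\lambda$ of the untrained value, so it lies in $\mathcal I$.

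Lemma 2 now applies. If $\Delta\le1-\mu$, the response stays in $\mathcal I$, and $|r|\le C\lambda$ after $C_1\gamma^{-1}\ln(1/\lambda)$ steps. If $\Delta>1-\mu$, the same holds unless $R$ exceeds $1-\mu/2$. In that case $|r|\le\mu/2$, since there is no overshoot.

All later training leaves $B(\ell/2)$ unchanged. One more application of Lemma 4 bounds its *total* effect on the response by $\lambda$.

(c) A given task has another within distance $\ell$ with probability at most $C\nu\ell^2M/N$. On that event we use $r^2/2\le2$, and otherwise we use (b). ∎

*Proof of Eq. (4).* Any $j$ tasks with the same placement share one response. Their summed squared residual is smallest when this response is their mean coupling, and it then has expectation $(j-1)v$. Hence $\langle\mathcal E\rangle$ is at least $v/(2M)$ times the expected number of tasks that repeat an earlier placement.

Task $i+1$ is a repeat with probability $1-(1-1/n)^i\ge\frac12\min(1,i/n)$. The sum over $0\le i<M$ is at least $\frac M4\min\{1,(M-1)/n\}$. ∎

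### A6. Reciprocity Bounds the Damage to Other Tasks

In an ohmic network, let $Z_{ee'}$ be the drop across $e'$ when a unit current is driven between the ends of $e$. These transfer resistances [17] are symmetric by reciprocity. Power balance gives $\sum_{e'}k_{e'}Z_{ee'}^2=Z_{ee}\le1/k_-$, so $\sum_{e'}Z_{ee'}^2\le k_-^{-2}$.

For a task with source current $I\le zk_+$, superposition gives $u_e=IZ_{Se}$ and $w_e=Z_{Te}-RZ_{Se}$. For tasks with distinct sources and distinct targets, the Cauchy–Schwarz inequality gives
$$\sum_a\left|\frac{\partial R_a}{\partial k_e}\right|\le zk_+\sum_a|Z_{S_ae}|\left(|Z_{T_ae}|+|Z_{S_ae}|\right)\le\frac{2zk_+}{k_-^2}.$$
Integrating along the segment between two conductance patterns,
$$\sum_a|R_a(\tilde k)-R_a(k)|\le\frac{2zk_+}{k_-^2}\,\|\tilde k-k\|_1.\tag{A12}$$

*Proof of Result 3.* Sum the second bound in Eq. (A4) over all steps of the new task. Since $|r(0)|\le2$ and $\rho\ge1/(zk_+)$, the conductances move by at most $32zk_+/\lambda$ in $\ell^1$ norm. Apply Eq. (A12). ∎

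*Proof of Result 4.* We have $\sum_ek_eu_e^2=I$ and $\sum_ek_ew_e^2=\rho$. Therefore
$$\sum_e|\sigma_e|\le\frac4{k_-}\sqrt{I/\rho}\le\frac{4zk_+}{k_-}.$$
At each step, at most $8zk_+/(k_-b)$ edges have $|\sigma_e|>b/2$.

Let $t_0=\lceil2k_+/(\gamma b)\rceil$. Let $k^*_e$ be $k_+$ or $k_-$ according to the sign of $\xi_e$. An edge with $|\sigma_e|\le b/2$ moves toward $k_e^*$ by at least $\gamma b/2$, or reaches it. After $t_0$ consecutive such steps it equals $k_e^*$.

At any time $t\ge t_0$, then, $k$ and $k^*$ differ on at most $8zk_+t_0/(k_-b)$ edges. Equation (A12) and $|r_a|\le2$ give $|\mathcal E(k)-\mathcal E(k^*)|\le C/M$. The responses at $k^*$ are independent of the couplings, so $\langle\mathcal E(k^*)\rangle\ge v/2$. ∎

### A7. Isolating a Current Path Eliminates Forgetting

*Proof of Result 5.* Current flows from high to low voltage, so it has no directed cycles. It therefore decomposes into descending paths between the source nodes. If $R>0$, one of these passes through $T$, and the protocol is well defined.

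Once formed, a ring is a separate component. Edges outside the ring being trained have $\sigma_e=0$ and stay below threshold. Earlier rings and the unused part of the network are thus unchanged by training. This proves the first claim.

For the second, suppose that the disc $B(\ell_0/2)$ of an admissible task is still intact, with unit conductances. Lemmas 3 and 4 then hold with constants depending only on $z$ and $\beta$. If $\ell_0\ge CD\mu^{-1/\alpha}$, Lemma 4 gives $R\ge\mu/2$. The task is accepted, and $T$ carries current at least $\beta\mu/2$.

Let $F(y)$ be the total magnitude of the currents on edges crossing the circle of radius $y$. Each edge crosses at most one circle of integer radius. For $5D_0\le x\le\ell_0/5$, the Cauchy–Schwarz inequality gives
$$\sum_{\text{integers }y\in(x+1,\,2x)}F(y)\le Cx\sqrt{Q_u(x)}.$$
Some such $y$ therefore has $F(y)\le C(D_0/x)^\alpha$. This is below $\beta\mu/2$ for $x=CD\mu^{-1/\alpha}$ with $C$ large.

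The paths that leave $B(y)$ then cannot carry all the current through $T$. Some descending path through $T$ stays in $B(2x)$, so a shortest one has at most $n(2x)$ edges. Choose $\ell_0=C(D/\mu)^q$ to be at least $\max\{5x,\,2n(2x)+4\}$. The ring and all opened edges then lie in $B(\ell_0/2)$. The discs of all later tasks remain intact, and by induction every task is accepted.

Each ring starts with unit conductances and with $R=1/j$, where $j$ is the length of its path and $3\le j\le n(2x)$. We may assume $\epsilon\le\mu$. Apply Lemma 2 to the ring, with $A$ the set of all its edges and $\mathcal I=[\min(\mu,1/j),\,1-\epsilon]$. The constants depend on neither $N$ nor $M$.

If $R$ leaves $\mathcal I$, then $1-\epsilon<R\le\Delta\le1$, so $|r|<\epsilon$. Otherwise $|r|\le\max\{C_0\lambda,e^{-\gamma t/C_1}\}$, which is at most $\epsilon$ for small $\lambda$ and large $t$. ∎
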